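\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}\def\1{\mathbf 1}
\def\Fc{\mathcal F}\def\Gc{\mathcal G}\def\Hc{\mathcal H}
\def\Sc{\mathcal S}\def\Pc{\mathcal P}\def\Bc{\mathcal B}
\def\d{\delta}\def\eps{\varepsilon}\def\RB{\mathrm{RBSDE}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}.}

\begin{document}
\title[Sharp well-posedness for mean-field reflected BSDEs]
{Sharp well-posedness for mean-field reflected BSDEs depending on the law of $(Y,Z)$}
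\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reflected backward stochastic differential equations whose obstacle depends on $Y$ and its law, and whose Lipschitz driver depends on $(Y,Z)$ and their joint law. We treat in detail obstacles that are functions of $(Y,\E[Y])$, with Lipschitz constants adding up to less than one. A solution always exists. The problem is well posed, with locally Lipschitz dependence on the data, if and only if the boundary of the constraint is of class $C^{1,1/2}$. An Osgood test tells exactly which moduli of smoothness guarantee uniqueness. Uniqueness fails for the life insurance obstacle that motivated the theory, however small the bonus, with a driver that is affine in $\E[Z]$. For obstacles depending on the whole law of $Y$, the critical regularity is $C^{1,1}$. The uniqueness results rest on a Lipschitz estimate for Snell envelopes in a quadratic variation seminorm.
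\end{abstract}
\maketitle

\section{Introduction}

Backward stochastic differential equations (BSDEs), in the nonlinear form due to Pardoux and Peng \cite{PP}, describe the value $Y$ of a contract together with its hedge $Z$. If the holder may leave at any time and receive $L_t$, these processes solve the reflected BSDE of El Karoui et al.\ \cite{EK},
\begin{equation}\label{rbsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+K_T-K_t-\int_t^TZ_sdB_s,\qquad Y\ge L,\qquad\int_0^T(Y-L)dK=0,
\end{equation}
where $K$ is non-decreasing. In the mean-field BSDEs of Buckdahn, Li and Peng \cite{BLP}, the driver $f$ also depends on the joint law of $(Y,Z)$. A Lipschitz condition on $f$ is enough for well-posedness. It remains enough when one adds a given obstacle \cite{Li14}, or the constraint in expectation of Briand, Elie and Hu \cite{BEH} (see \cite[Section 2]{Li26}).

Djehiche, Elie and Hamad\`ene \cite{DEH} let the obstacle depend on the solution and on its law. Their motivation was the surrender value of a policy in a large life insurance pool,
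\begin{equation}\label{bonus}
L_t=u-\phi(Y_t)+\lambda(\E[Y_t]-u)^+,
\end{equation}
which consists of a benchmark $u$, a fee $\phi$ and a bonus. They proved existence and uniqueness for drivers free of $Z$, and existence for drivers depending on $Z$ under monotonicity and domination conditions. Djehiche, Dumitrescu and Zeng \cite{DDZ} and Hu, Moreau and Wang \cite{HMW} removed these conditions and proved uniqueness for drivers $f(t,Y_t,Z_t,\P_{Y_t})$. Two obstacles and further models with jumps are treated in \cite{CHM,LX}. Normal reflection in law, studied in \cite{BCCH,Qi}, leads to a different equation.

The purpose of this paper is to settle the well-posedness of the equation that contains both the drivers of \cite{BLP} and the obstacles of \cite{DEH}:
\begin{equation}\label{main}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,\P_{(Y_s,Z_s)})ds+K_T-K_t-\int_t^TZ_sdB_s,\\
&Y_t\ge h(t,Y_t,\P_{Y_t})\ \text{ for all }t\le T,\qquad\int_0^T\big(Y_t-h(t,Y_t,\P_{Y_t})\big)dK_t=0.
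\end{aligned}\right.
\end{equation}
As H.~Li \cite{Li26} recently observed, the available theory does not allow the law of $Z$ in the driver, even for linear obstacles. The existing uniqueness proofs eliminate $Z$ through a nonlinear expectation or a change of measure, and this cannot be done with its law. One has to estimate $Z$ in terms of the obstacle, and the classical estimate \cite[Proposition 3.6]{EK} gives only a square root. We show that this loss can destroy uniqueness, and we determine when it can be avoided.

We assume throughout that the Lipschitz constants of $h$ satisfy $\gamma_1+\gamma_2<1$. In the main case of \cite{DEH}, where $h$ is a deterministic function of $(Y_t,\E[Y_t])$, the constraint can be written $Y_t\ge g(\E[Y_t])$, and only the restriction of $g$ to the half-line $I=\{m:m\ge g(m)\}$ matters. We prove the following.
\begin{enumerate}
\item Equation \eqref{main} has a solution for every Lipschitz driver (Theorem \ref{exist}).
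\item It is well posed, with locally Lipschitz dependence on $(\xi,f)$, \emph{if and only if} $g\in C^{1,1/2}_{\rm loc}(I)$ (Theorem \ref{iff}).
\item A modulus of continuity $\varpi$ for $g'$ guarantees uniqueness \emph{if and only if} $\int_0^1\frac{dr}{\sqrt r\,\varpi(r)}=\infty$ (Theorem \ref{osgood}).
\item For the obstacle \eqref{bonus} with $\lambda>0$ and $\phi(u)>0$, and for all $b,T>0$, there is a bounded process $a$ such that the driver $a_t+b\E[Z_t]$ gives two different prices $Y_0$ to the same bounded claim (Corollary \ref{insurance}).
\end{enumerate}
Thus a scalar equation with Lipschitz coefficients may have several solutions, even when all its Lipschitz constants and its horizon are arbitrarily small.

The exponent has a simple heuristic explanation. Let two solutions be at distance $r$, and let both means move by $r$ during a time $r$. The gap between the two obstacles then changes by a second difference $\Delta$ of $g$. If a coin toss decides whether the holder stops before or after this move, the two hedges differ by about $|\Delta|/\sqrt r$. The driver feeds this back into $Y$, so that $r$ grows at the rate $|\Delta|/\sqrt r$. This rate is $O(r)$ precisely when $\Delta=O(r^{3/2})$.

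Section 2 contains the formulation and the assumptions, and Section 3 proves existence. In Section 4 we show that the martingale part of a Snell envelope is a Lipschitz function of the obstacle for a quadratic variation seminorm (Theorem \ref{snell}), and we deduce uniqueness. This estimate is a backward counterpart of the $p$-variation estimate of Falkowski and S\l omi\'nski \cite{FS} for the deterministic Skorohod map. Section 5 gives the counterexamples and the two characterizations. Section 6 deals with random obstacles depending on the whole law. There a Lipschitz derivative in the measure gives well-posedness, and no H\"older exponent below one suffices. The classical results that we use are stated in the Appendix.

\subsection*{Notation}
$B$ is a $d$-dimensional Brownian motion on $(\Omega,\Fc,\P)$, $(\Fc_t)_{t\le T}$ is its completed filtration, and $\E_t=\E[\,\cdot\,|\Fc_t]$. The norm of $L^2=L^2(\Fc_T)$ is $\|\cdot\|$.
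\begin{itemize}
\item[(i)] $\Sc^2$ is the space of continuous adapted processes with $\|X\|_{\Sc^2}=\|\sup_t|X_t|\|<\infty$, and $\Sc^2_i$ consists of its non-decreasing elements starting at $0$.
\item[(ii)] $\Hc^2$ is the space of progressive processes in $L^2(dt\otimes d\P)$, scalar or vector valued. It carries the equivalent norms $\|X\|_\beta=(\int_0^Te^{\beta t}\|X_t\|^2dt)^{1/2}$, $\beta\ge0$.
\item[(iii)] $\Pc_p$ is the Wasserstein space of order $p$, with distance $W_p$. The mean of $\mu$ is $\bar\mu$, and $\d_0$ is the Dirac mass at $0$.
\item[(iv)] We write $\d X=X-X'$ for two objects $X,X'$, and $\RB(\xi,f,L)$ for equation \eqref{rbsde}.
\end{itemize}

\section{Formulation of the problem}

\subsection{The class of equations}
\begin{definition}
A solution associated with $(f,h,\xi)$ is a triple $(Y,Z,K)\in\Sc^2\times\Hc^2\times\Sc^2_i$ satisfying \eqref{main}.
\end{definition}
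In the insurance model of \cite{DEH}, $Y$ is the reserve of a representative policy and $Z$ is its hedge. The law of $Z$ appears as soon as the policies share a cost or a revenue generated by the aggregate hedge of the pool. The simplest such driver is $a_t+b\E[Z_t]$, where $a$ is the flow of benefits less premiums.

\subsection{Assumptions on $(f,h,\xi)$}
The following is in force throughout.

\step{\bf Assumption (H1)}
\begin{itemize}
\item[(i)] $f:[0,T]\times\Omega\times\R\times\R^d\times\Pc_2(\R^{1+d})\to\R$ is progressive, $f^0:=f(\cdot,0,0,\d_0)\in\Hc^2$, and
\[|f(t,y,z,\nu)-f(t,y',z',\nu')|\le C_f\big(|y-y'|+|z-z'|+W_2(\nu,\nu')\big).\]
\item[(ii)] $h:[0,T]\times\Omega\times\R\times\Pc_2(\R)\to\R$ satisfies $h(\cdot,y,\mu)\in\Sc^2$ for all $(y,\mu)$, and
\[|h(t,y,\mu)-h(t,y',\mu')|\le\gamma_1|y-y'|+\gamma_2W_2(\mu,\mu'),\qquad\gamma_1+\gamma_2<1.\]
\item[(iii)] $\xi\in L^2$ and $\xi\ge h(T,\xi,\P_\xi)$.
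\end{itemize}
The \emph{size} of the data $(\xi,f)$ is $\|\xi\|+\|f^0\|_0+C_f$. We set $f[Y,Z]_t=f(t,Y_t,Z_t,\P_{(Y_t,Z_t)})$, so that
\begin{equation}\label{flip}
\|f[Y,Z]_t-f[Y',Z']_t\|\le3C_f\|(\d Y_t,\d Z_t)\|.
\end{equation}

The map $y\mapsto y-h(t,y,\mu)$ is increasing, with slopes at least $1-\gamma_1$. We call its zero $g(t,\mu)$ the \emph{reduced obstacle}; for $h$ affine in $y$ it already appears in \cite{DEH}. It satisfies $g(\cdot,\mu)\in\Sc^2$ and
\[|g(t,\mu)-g(t,\mu')|\le\gamma W_2(\mu,\mu'),\qquad\gamma:=\frac{\gamma_2}{1-\gamma_1}<1.\]
Since $y-h(t,y,\mu)$ and $y-g(t,\mu)$ have the same sign, replacing $h$ by $g$ does not change \eqref{main}. Our main case is the following.

\step{\bf Assumption (H2)} The obstacle is a deterministic function $h(y,\bar\mu)$.

\medskip
Under (H2) we regard $g$ as a $\gamma$-Lipschitz function on $\R$. If $m_*$ is its fixed point, then $I=\{m:m\ge g(m)\}=[m_*,\infty)$. Taking expectations in the constraint shows that $\E[Y_t]\in I$.

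\begin{definition}\label{wp}
The problem is \emph{well posed for $h$} if \eqref{main} has a unique solution for all $(\xi,f)$ satisfying (H1), and if for every $R$ there is $C_R$ such that, for data $(\xi,f)$, $(\xi',f')$ of size at most $R$,
\[\|\d Y\|_{\Sc^2}+\|\d Z\|_0+\|\d K\|_{\Sc^2}\le C_R\big(\|\d\xi\|+\|f[Y',Z']-f'[Y',Z']\|_0\big).\]
\end{definition}

\section{Existence of a solution via compactness}

We begin with a Hardy type inequality, which lets us work on the whole of $[0,T]$ at once.

\begin{lemma}\label{hardy}
Let $c\ge0$ and let $u,v\in L^2(0,T)$ be non-negative, with $\int_t^Tu^2\le(c+\int_t^Tv)^2$ for all $t$. Then $\|u\|_\beta^2\le2e^{\beta T}c^2+8\beta^{-1}\|v\|_\beta^2$ for all $\beta>0$.
\end{lemma}
\begin{proof}
Write $\|u\|_\beta^2=\int_0^Tu^2+\beta\int_0^Te^{\beta t}(\int_t^Tu^2)dt$. Insert the hypothesis and the Cauchy--Schwarz bound $(\int_t^Tv)^2\le\frac2\beta\int_t^Te^{\beta(s-t)/2}v(s)^2ds$, and apply Fubini's theorem.
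\end{proof}

The next lemma is a variant of the fixed point arguments of \cite{DEH,DDZ,HMW}. Let $\mathcal E$ be the set of continuous maps $U:[0,T]\to L^2$ with $U_T=\xi$. It is complete for the distance $\mathsf d(U,U')=\sup_te^{C_ft}\|\d U_t\|$.

\begin{lemma}\label{contr}
Suppose that $f$ does not depend on $\nu$. For $U\in\mathcal E$, let $\Phi(U)$ be the first component of the solution of $\RB(\xi,f,g(\cdot,\P_U))$. Then $\Phi$ is a $\gamma$-contraction of $\mathcal E$. Hence \eqref{main} has a unique solution.
\end{lemma}
\begin{proof}
Put $\lambda_t=\gamma\,\mathsf d(U,U')e^{-C_ft}$. The process $\Phi(U')+\lambda$ solves the reflected BSDE with terminal value $\xi+\lambda_T$, obstacle $g(t,\P_{U'_t})+\lambda_t\ge g(t,\P_{U_t})$ and driver $f(t,y-\lambda_t,z)+C_f\lambda_t\ge f(t,y,z)$. By comparison, $\Phi(U)\le\Phi(U')+\lambda$. Now exchange $U$ and $U'$.
\end{proof}

When the driver is a process $F\in\Hc^2$, we call this solution the \emph{frozen solution} with data $(\xi,F)$. We denote it by $(Y^F,Z^F,K^F)$ and set $L^F_t=g(t,\P_{Y^F_t})$. For two frozen solutions, with data $(\xi,F)$ and $(\xi',F')$, we put
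\[e(t)=\|\d\xi\|+\int_t^T\|\d F_s\|ds.\]
For $L\in\Sc^2$ with $L_T\le\xi$, let $\Psi(F,L)=f[Y,Z]$, where $(Y,Z,K)$ solves $\RB(\xi,F,L)$. The solutions of \eqref{main} are exactly the frozen solutions for which $F=\Psi(F,L^F)$. Finally, let
\[\mathcal N_t(Y,Z,K)=\Big\|\sup_{s\ge t}|Y_s|\Big\|+\Big(\int_t^T\|Z_s\|^2ds\Big)^{1/2}+\|K_T-K_t\|.\]

\begin{lemma}\label{apriori}
{\rm(i)} Two frozen solutions satisfy
\begin{equation}\label{supY}
\sup_{s\ge t}\|\d Y_s\|\le\frac{e(t)}{1-\gamma}.
\end{equation}
{\rm(ii)} There is $C=C(h,T)$ such that the solution of $\RB(\xi,F,L^{F'})$ satisfies
\begin{align}
\mathcal N_t(Y,Z,K)&\le C\Big(1+\|\xi\|+\int_t^T(\|F_s\|+\|F'_s\|)ds\Big),\label{bound}\\
\|(Y,Z)\|_\beta&\le Ce^{\beta T/2}(1+\|\xi\|)+C\beta^{-1/2}(\|F\|_\beta+\|F'\|_\beta).\label{boundb}
\end{align}
{\rm(iii)} For each $R$ there is a non-empty closed bounded convex set $\Bc\subset\Hc^2$ with the following properties for all data of size at most $R$. If $F,F'\in\Bc$, then $\Psi(F,L^{F'})\in\Bc$. Every solution of \eqref{main} has $f[Y,Z]\in\Bc$.
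\end{lemma}
\begin{proof}
By \eqref{A2}, $\|\d Y_s\|\le e(t)+\gamma\sup_{u\ge t}\|\d Y_u\|$ for $s\ge t$, which gives (i). In the same way, \eqref{A1} gives
\[(1-\gamma)\sup_{s\ge t}\|Y^{F'}_s\|\le\|\xi\|+\|g(\cdot,\d_0)\|_{\Sc^2}+\int_t^T\|F'_s\|ds.\]
Since $|L^{F'}_s|\le|g(s,\d_0)|+\gamma\|Y^{F'}_s\|$, estimate \eqref{A3} yields \eqref{bound}, and Lemma \ref{hardy} yields \eqref{boundb}. By \eqref{flip} and \eqref{boundb}, there are $\beta_0$ and $M$, depending only on $h,T,R$, such that
\[\|\Psi(F,L^{F'})\|_{\beta_0}\le\tfrac12M+\tfrac14(\|F\|_{\beta_0}+\|F'\|_{\beta_0}).\]
The ball $\Bc=\{\|F\|_{\beta_0}\le M\}$ has both properties in (iii).
\end{proof}

\begin{theorem}\label{exist}
Equation \eqref{main} has a solution in each of the following cases:
\begin{itemize}
\item[(a)] $h(t,y,\mu)$ depends on $\mu$ only through $\bar\mu$;
\item[(b)] $f$ satisfies {\rm(H1)(i)} with $W_p$ in place of $W_2$, for some $p\in[1,2)$.
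\end{itemize}
\end{theorem}
\begin{proof}
Steps 1 and 2 treat case (a), and Steps 3 and 4 treat case (b).

\step{Step 1} \emph{The set $\{L^F:F\in\Bc\}$ is relatively compact in $\Sc^2$.}
Write $L^F_t=g(t,m_t)$ with $m_t=\E[Y^F_t]$. By \eqref{bound}, $|m|\le M'$ uniformly in $F\in\Bc$. Let $J$ be an interval and $u<v$ in $J$. For $u\le\tau\le v$ we have $L^F_\tau\le Y^F_v+\osc_JL^F$. So \eqref{A1} on $[u,v]$ gives $|m_u-m_v|\le\int_J\|F_s\|ds+\E[\osc_JL^F]$, and therefore
\[(1-\gamma)\osc_Jm\le|J|^{1/2}\|F\|_0+\E\Big[\sup_{|x|\le M'}\osc_Jg(\cdot,x)\Big].\]
By dominated convergence, the right side tends to $0$ with $|J|$, uniformly in $J$ and $F$. The claim follows from the Arzel\`a--Ascoli theorem.

\step{Step 2} \emph{The fixed point.}
For fixed $\xi$ and $L$, \eqref{A2} and \eqref{A4} give $\|\d Y_t\|\le\int_t^T\|\d F_s\|ds$ and $\int_t^T\|\d Z_s\|^2ds\le2(\int_t^T\|\d F_s\|ds)^2$. By Lemma \ref{hardy}, $\Psi(\cdot,L)$ is a $\frac12$-contraction for a norm $\|\cdot\|_\beta$ independent of $L$. By \eqref{A2}--\eqref{A4}, $\Psi(F,\cdot)$ is continuous. Hence the fixed point $\chi(L)$ of $\Psi(\cdot,L)$ depends continuously on $L$. By Lemma \ref{apriori} and Step 1, $F\mapsto\chi(L^F)$ maps $\Bc$ continuously into a compact subset of $\Bc$. Schauder's theorem gives $F=\Psi(F,L^F)$.

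\step{Step 3} \emph{Compactness of the drivers in case {\rm(b)}.}
For $(U,V)\in\Hc^2$, let $\Theta(U,V)=(Y,Z)$ be given by Lemma \ref{contr} for the driver $f(t,y,z,\P_{(U_t,V_t)})$. By \eqref{boundb},
\[\|(Y,Z)\|_\beta\le C_\beta+C\beta^{-1/2}\big(\|(Y,Z)\|_\beta+\|(U,V)\|_\beta\big),\]
so $\Theta$ preserves a closed ball when $\beta$ is large. By Schauder's theorem, it suffices to show that $\Theta$ is compact and continuous.

Let $(U^n,V^n)$ be bounded, and let $\nu^n_t=\P_{(U^n_t,V^n_t)}$ and $f^n=f(\cdot,\nu^n)$. Extend $f$ to $\Pc_p$ by continuity. The second moment has compact sublevel sets in $\Pc_p$. So, along a subsequence, $(\nu^n)$ generates a Young measure $\pi$ (Theorem \ref{young}). Put $\bar f(t,y,z)=\int f(t,y,z,\nu)\pi_t(d\nu)$. Let $(Y,Z,K)$ be given by Lemma \ref{contr} for $\bar f$, and let $L=g(\cdot,\P_Y)$. Set
\[N^n_t=\int_0^t(f^n-\bar f)(s,Y_s,Z_s)ds.\]
The functions $f^n(\cdot,Y,Z)-f(\cdot,Y,Z,\d_0)$ are bounded in $L^2(0,T)$, uniformly in $n$ and $\omega$. By Theorem \ref{young}, $N^n_t(\omega)\to0$ for all $(t,\omega)$. The paths of $N^n$ are also uniformly $\frac12$-H\"older, so $N^n\to0$ in $\Sc^2$.

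\step{Step 4} \emph{Convergence of the solutions.}
Let $(\hat Y^n,\hat Z^n,\hat K^n)$ solve $\RB(\xi,f^n,L)$. These solutions and their driver processes are bounded, by \eqref{bound} and \eqref{boundb}. Let $\d Y,\d Z,\d K,\d F$ be their differences with the corresponding terms for $(Y,Z,K)$. Integration by parts gives
\[\E\int_t^T\d Y_sdN^n_s=-\E[\d Y_tN^n_t]+\E\int_t^TN^n_s(\d F_sds+d\d K_s),\]
which tends to $0$ uniformly in $t$. Since $|\d F-dN^n/ds|\le C_f(|\d Y|+|\d Z|)$, estimate \eqref{A4} and Gronwall's lemma give $\mathsf d(\hat Y^n,Y)\to0$.

Now $\hat Y^n$ is the image of $Y$ under the $\gamma$-contraction associated with $f^n$. Its fixed point $Y^n$, where $(Y^n,Z^n)=\Theta(U^n,V^n)$, therefore satisfies $\mathsf d(Y^n,Y)\le\mathsf d(\hat Y^n,Y)/(1-\gamma)\to0$. In particular, the obstacles converge uniformly. Applying \eqref{A4} to $Y^n$ and $Y$, with the bound \eqref{bound}, we get $Z^n\to Z$ in $\Hc^2$. Thus $\Theta$ is compact. If $(U^n,V^n)\to(U,V)$, the same argument with $\bar f=f(\cdot,\P_{(U,V)})$ proves continuity.
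\end{proof}

\section{Uniqueness via the quadratic variation of Snell envelopes}

\subsection{A Lipschitz estimate}
For an optional process $X$, let
\[[X]_t=\sup\Big(\E\sum_i|X_{\tau_{i+1}}-X_{\tau_i}|^2\Big)^{1/2},\qquad
[X]^\circ_t=\sup\Big(\sum_i\|\E_{t_i}[X_{t_{i+1}}]-X_{t_i}\|^2\Big)^{1/2}.\]
The first supremum is over finite sequences of stopping times $t\le\tau_0\le\dots\le\tau_n\le T$. The second is over deterministic partitions $t=t_0<\dots<t_n=T$. Both are seminorms, and $[X]_t^\circ\le[X]_t$. Related notions of energy appear in \cite{GR}. An It\^o process with coefficients in $\Hc^2$ has $[X]_0<\infty$, and so does a deterministic $\frac12$-H\"older function.

The following theorem concerns ordinary reflected BSDEs. The constant $1$ in front of $[\d L]_t$ in its second inequality is what allows us to reach every $\gamma<1$.

\begin{theorem}\label{snell}
Let $(Y,Z,K)$ and $(Y',Z',K')$ solve $\RB(\xi,F,L)$ and $\RB(\xi',F',L')$, with $F,F'\in\Hc^2$. Put $q(t)=\|\d\xi-\d L_T\|+\int_t^T\|\d F_s\|ds$. Then
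\[\Big(\int_t^T\|\d Z_s\|^2ds\Big)^{1/2}\le\sqrt2\,\big([\d L]_t+q(t)\big),\qquad[\d Y]^\circ_t\le[\d L]_t+2q(t).\]
\end{theorem}
\begin{proof}
For $s\in[t,T]$ set
\[D_s=\d Y_s+\int_t^s\d F_udu,\qquad\Lambda_s=\d L_s\1_{\{s<T\}}+\d\xi\1_{\{s=T\}}+\int_t^s\d F_udu.\]
Then $[\Lambda]_t\le[\d L]_t+q(t)$. Fix a partition $t=t_0<\dots<t_n=T$ and write $D_i=D_{t_i}$.

\step{Step 1} \emph{A representation of $D$ by ordered stopping times.}
Let $\sigma_i$ and $\sigma_i'$ be optimal in \eqref{A1} on $[t_i,t_{i+1}]$ for $Y$ and $Y'$ respectively. Put $X_i(\sigma)=\Lambda_\sigma\1_{\{\sigma<t_{i+1}\}}+D_{i+1}\1_{\{\sigma=t_{i+1}\}}$. Each of the two times is admissible in the other problem, so
\[\E_{t_i}[X_i(\sigma'_i)]\le D_i\le\E_{t_i}[X_i(\sigma_i)].\]
Thus $D_i=\lambda_i\E_{t_i}[X_i(\sigma_i)]+(1-\lambda_i)\E_{t_i}[X_i(\sigma_i')]$ for some $\Fc_{t_i}$-measurable $\lambda_i\in[0,1]$.

Enlarge the space with independent uniform variables $U_i$ on $[0,1]$, independent of $B$, and let $\Gc_i=\Fc_{t_i}\vee\sigma(U_j,j<i)$. Let $\hat\sigma_i=\sigma_i$ if $U_i\le\lambda_i$, and $\hat\sigma_i=\sigma_i'$ otherwise. The variable $Q_i=X_i(\hat\sigma_i)$ and the event $S_i=\{\hat\sigma_i<t_{i+1}\}$ are $\Gc_{i+1}$-measurable, and $\E[Q_i|\Gc_i]=D_i$.

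Define $\tau_n=T$ and $\tau_i=\hat\sigma_i\1_{S_i}+\tau_{i+1}\1_{S_i^c}$, and let $P_i=\Lambda_{\tau_i}$. Then $P_n=D_n$. On $S_i$ we have $P_i=Q_i$. On $S_i^c$ we have $P_i=P_{i+1}$ and $Q_i=D_{i+1}$. Backward induction gives
\begin{equation}\label{repr}
\E[P_i|\Gc_{i+1}]=Q_i,\qquad\E[P_i|\Gc_i]=D_i.
\end{equation}
For fixed values of the $U_j$, the times $t\le\tau_0\le\dots\le\tau_n$ are stopping times of $(\Fc_s)$. Hence
\begin{equation}\label{budget}
\|P_0-\Lambda_t\|^2+\sum_i\|P_{i+1}-P_i\|^2\le[\Lambda]_t^2.
\end{equation}

\step{Step 2} \emph{The conditional increments.}
By \eqref{repr}, $\E_{t_i}[D_{i+1}]-D_i=\E[P_{i+1}-P_i|\Gc_i]$. So \eqref{budget} gives $[D]_t^\circ\le[\Lambda]_t$, and the second inequality follows.

\step{Step 3} \emph{The quadratic variation.}
Let $v_i=\|P_i-D_i\|^2$. By \eqref{repr}, the two decompositions
\begin{align*}
P_i-D_i&=\1_{S_i^c}(P_{i+1}-D_{i+1})+(Q_i-D_i),\\
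P_{i+1}-P_i&=\1_{S_i}(P_{i+1}-D_{i+1})+(D_{i+1}-Q_i)
\end{align*}
are orthogonal. Adding their squared norms, we find
\[\|Q_i-D_i\|^2+\|D_{i+1}-Q_i\|^2=v_i-v_{i+1}+\|P_{i+1}-P_i\|^2.\]
Moreover $v_n=0$, and $v_0\le\|P_0-\Lambda_t\|^2$ because $\Lambda_t$ is $\Gc_0$-measurable. Summing and using \eqref{budget}, we obtain $\sum_i\|D_{i+1}-D_i\|^2\le2[\Lambda]_t^2$. As the mesh tends to $0$, $\sum_i|D_{i+1}-D_i|^2$ converges in probability to $\int_t^T|\d Z_s|^2ds$. Fatou's lemma concludes the proof.
\end{proof}

\begin{corollary}\label{absorb}
If two frozen solutions satisfy $[\d L]_t\le\gamma[\d Y]_t^\circ+\theta$ for some $t$ and some $\theta\ge0$, then
\[\Big(\int_t^T\|\d Z_s\|^2ds\Big)^{1/2}\le C_\gamma\,(e(t)+\theta).\]
\end{corollary}
\begin{proof}
We have $[\d Y]_t^\circ\le\|\int_0^T|\d F_s|ds+K_T+K'_T\|<\infty$, so $[\d L]_t<\infty$. Also $q\le2e$, since $|\d L_T|\le\gamma\|\d\xi\|$. The second inequality of Theorem \ref{snell} gives $(1-\gamma)[\d L]_t\le4e(t)+\theta$. Now apply the first.
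\end{proof}

\begin{proposition}\label{criterion}
Suppose that for each $R$ there is $C_R$ such that any two frozen solutions with data of size at most $R$ satisfy
\begin{equation}\label{S}
[\d L]_t\le\gamma[\d Y]_t^\circ+C_R\,e(t),\qquad t\le T.
\end{equation}
Then the problem is well posed for $h$.
\end{proposition}
\begin{proof}
Fix $R$ and the set $\Bc$ of Lemma \ref{apriori}. By \eqref{supY}, Corollary \ref{absorb} and Lemma \ref{hardy}, frozen solutions with $F,F'\in\Bc$ and $\|\xi\|,\|\xi'\|\le R$ satisfy
\begin{equation}\label{lipb}
\|(\d Y,\d Z)\|_\beta\le Ce^{\beta T/2}\|\d\xi\|+C\beta^{-1/2}\|\d F\|_\beta,
\end{equation}
with $C$ independent of $\beta$. For large $\beta$, the map $F\mapsto\Psi(F,L^F)$ is thus a contraction of $\Bc$. Every solution has its driver process in $\Bc$, so existence and uniqueness follow.

For two sets of data, $\|\d F\|_\beta\le3R\|(\d Y,\d Z)\|_\beta+\|f[Y',Z']-f'[Y',Z']\|_\beta$. With \eqref{lipb}, this gives the bound of Definition \ref{wp} for $\d Z$ and $\d F$. The bound for $\d Y$ follows from \eqref{A2}, \eqref{supY} and Doob's inequality. The bound for $\d K$ then follows from the equation.
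\end{proof}

\subsection{Obstacles depending on the mean}
By a \emph{modulus} we mean a continuous non-decreasing function $\varpi:\R_+\to\R_+$, vanishing exactly at $0$, such that $\varpi(r)/\sqrt r$ is non-increasing. We write $g\in C^{1,\varpi}_{\rm loc}(I)$ if $g\in C^1(I)$ and $|g'(x)-g'(x')|\le C_J\varpi(|x-x'|)$ on every compact interval $J\subset I$. The modulus $\sqrt r$ gives $C^{1,1/2}_{\rm loc}(I)$.

\begin{proposition}\label{suff}
Assume {\rm(H2)}.
\begin{itemize}
\item[(i)] If $g\in C^{1,1/2}_{\rm loc}(I)$, the problem is well posed for $h$.
\item[(ii)] If $g\in C^{1,\varpi}_{\rm loc}(I)$ and $\int_0^1\frac{dr}{\sqrt r\,\varpi(r)}=\infty$, then \eqref{main} has a unique solution.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\rho(r)=\sqrt r\,\varpi(r)$, with $\varpi(r)=\sqrt r$ in case (i). Only $g|_I$ matters, so we may take $g$ affine with slope $g'(m_*)$ to the left of $m_*$.

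\step{Step 1} \emph{The quadratic variation of $\d L$.}
For $x,x',r$ in a bounded set, and $s=|x-x'|$,
\begin{equation}\label{mixed}
|g(x+r)-g(x)-g(x'+r)+g(x')|\le C\min\{s\varpi(|r|),|r|\varpi(s)\}\le C\sqrt s\,\rho(|r|).
\end{equation}
For the last inequality, use the first entry of the minimum if $s\le|r|$ and the second otherwise.

Take two frozen solutions with data of size at most $R$. Put $m'_t=\E[Y'_t]$, $r_t=\E[\d Y_t]$ and $V_t=\E[\int_0^t|F'_s|ds+K'_t]$. By \eqref{bound}, these functions are bounded in terms of $R$. We have $\d L_t=g(m'_t+r_t)-g(m'_t)$, and $|m'_v-m'_u|\le V_v-V_u$ for $u<v$. Adding and subtracting $g(m'_u+r_v)$, we get from \eqref{mixed}
\[|\d L_v-\d L_u|\le\gamma|r_v-r_u|+C\rho(|r_v|)(V_v-V_u)^{1/2}.\]
Here $|r_v-r_u|\le\|\E_u[\d Y_v]-\d Y_u\|$. Since $\rho$ increases and $\rho(r)/r$ does not, \eqref{supY} gives $\rho(|r_v|)\le\rho(e(s))/(1-\gamma)$ for all $s\le v$. As $\d L$ is deterministic, Minkowski's inequality yields
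\begin{equation}\label{Sosg}
[\d L]_t\le\gamma[\d Y]_t^\circ+C_R\Big(\int_t^T\rho(e(s))^2dV_s\Big)^{1/2}.
\end{equation}
In case (i) we have $\rho(r)=r$, so \eqref{S} holds and Proposition \ref{criterion} applies.

\step{Step 2} \emph{An Osgood argument.}
In case (ii), existence follows from Theorem \ref{exist}. View two solutions as frozen solutions, and put $u(s)=\|\d F_s\|$, so that $e(t)=\int_t^Tu$. By \eqref{flip}, \eqref{supY}, \eqref{Sosg} and Corollary \ref{absorb},
\[\int_t^Tu^2ds\le Ce(t)^2+C\int_t^T\rho(e)^2dV.\]
Suppose that $T_0=\min\{t:e(t)=0\}>0$. Since $e(t)^2\le(T_0-t)\int_t^{T_0}u^2ds$, there is $t_0<T_0$ such that
\[\int_t^{T_0}u^2ds\le2C\int_t^{T_0}\rho(e)^2dV,\qquad t_0\le t\le T_0.\]
For $\eps>0$, the weight $w=\rho(e+\eps)^{-2}$ is continuous and non-decreasing. Integrating the last inequality against $w(t_0)\d_{t_0}(dt)+dw(t)$ gives $\int_{t_0}^{T_0}wu^2ds\le2C\int_{t_0}^{T_0}w\rho(e)^2dV\le2CV_T$. Hence
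\[\int_\eps^{\eps+e(t_0)}\frac{dr}{\rho(r)}=\int_{t_0}^{T_0}u\sqrt w\,ds\le(2CTV_T)^{1/2}.\]
As $e(t_0)>0$, the left side diverges when $\eps\to0$. This contradiction shows that $F=F'$, so the two solutions coincide.
\end{proof}

\section{Non-uniqueness and necessity of the conditions}

In this section (H2) holds and $d=1$. For $d>1$ one uses the first coordinates of $B$ and $Z$. The drivers have the form
\begin{equation}\label{driver}
a_t+b\,\E[Z_t],\qquad b\ge0.
\end{equation}
Two frozen solutions solve \eqref{main} for the same driver \eqref{driver} as soon as
\begin{equation}\label{pair}
F'_t-F_t=b\,\E[Z'_t-Z_t],
\end{equation}
since one can then take $a=F-b\E[Z]$.

Coin tosses will be events $H=\{\pm(B_v-B_u)>0\}$. If $p_t$ is the heat kernel, then $\1_H=\frac12+\int_u^v\zeta_tdB_t$ with $\zeta_t=\pm p_{v-t}(B_t-B_u)$. So $\zeta$ is independent of $\Fc_u$, and
\begin{equation}\label{coin}
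\E[\zeta_t]=\pm\big(2\pi(v-u)\big)^{-1/2},\qquad u\le t<v.
\end{equation}

Call a random variable $\eta$ \emph{feasible} if $\eta\ge g(\E[\eta])$. Feasibility is preserved by conditional expectations and, as $\gamma<1$, by adding a non-negative constant. Put
\[\Delta_rg(c)=g(c+r)-2g(c)+g(c-r),\qquad\psi(x)=2x-g(x),\qquad G=g\circ\psi^{-1}.\]
The slopes of $\psi$ lie in $[1,3]$, $G$ is $1$-Lipschitz, and both functions fix $m_*$. Given an event $A$ of probability $\frac12$, write
\[\langle y,p\rangle=y\1_A+p\1_{A^c},\qquad\xi_x=\langle\psi(x),g(x)\rangle.\]
The variable $\xi_x$ has mean $x$, and it is feasible for $x\in I$. If $m=(y+p)/2$, then $p-g(m)=\psi(m)-y$ and $p-G(y)=2(m-\psi^{-1}(y))$ have the same sign. So $\langle y,p\rangle$ is feasible when $G(y)\le p\le y$, and it touches the obstacle on $A^c$ exactly when $p=G(y)$.

\subsection{Amplifying the gap between two solutions}

\begin{lemma}\label{block}
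Let $c\in I$, $r\in(0,1]$ and $\Delta=\Delta_rg(c)\ne0$. Define $\vartheta$ and $r^+$ by
\begin{equation}\label{rplus}
\vartheta=\frac{|\Delta|\sqrt r}{4\sqrt{2\pi}},\qquad\psi(c-r^+)=\psi(c-r)-b\vartheta,
\end{equation}
and assume that $c-r^+\in I$. Let $A\in\Fc_{t_0}$ have probability $\frac12$. On $[t_0,t_0+4r]$ there are a progressive process $a$ with $|a|\le3+b$, and two solutions for the driver \eqref{driver}, such that:
\begin{itemize}
\item[(i)] $(Y,Y')$ equals $(\xi_{c-r},\xi_c)$ at time $t_0+4r$ and $(\xi_{c-r^+},\xi_c)$ at time $t_0$;
\item[(ii)] $|Y-\xi_c|+|Y'-\xi_c|\le Cr$ and $K,K'$ are $C$-Lipschitz, with $C$ depending only on $b$;
\item[(iii)] $\E\int(Z^2+Z'^2)dt\le r^2$, $|\E[Z]|\le1$, $\E[Z'-Z]\ge0$ and $\int\E[Z'-Z]dt=\vartheta$;
\item[(iv)] $Y'-g(\E[Y'])\ge(1-\gamma)r$ on $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $|\Delta|\le2r$, $\vartheta\le r$ and
\begin{equation}\label{gain}
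b\vartheta/3\le r^+-r\le b\vartheta.
\end{equation}
Starting from the terminal values, we go backward through four phases of length $r$. In each of them, $s\in[0,r]$ is the distance to the right end of the phase. When $Z=0$, the driver is the velocity in $s$ before reflection. Outside Phase 3 we will have $Z=Z'=0$ and $F=F'$, so that \eqref{pair} holds. Let
\[H=\{\operatorname{sgn}(\Delta)(B_{t_0+2r}-B_{t_0+r})>0\}.\]

\step{Phase 1} \emph{Both means move by $r$.}
Let $x=c-r+s$, $\ell=g(c)-g(c-r)$ and $p=\max\{g(x),g(x+r)-\ell\}$. Set
\[Y=\langle2x-p,\ p\rangle,\qquad Y'=\langle2(x+r)-p-\ell,\ p+\ell\rangle.\]
At $s=0$ these equal $\xi_{c-r}$ and $\xi_c$. Their means are $x$ and $x+r$. Their difference is constant, so they have a common driver, bounded by $3$, and no reflection is used. The function $p$ is $\gamma$-Lipschitz in $x$, and $p\le x$ at $s=0$. Hence $g(x)\le p\le x$ and $g(x+r)\le p+\ell\le x+r$ throughout. So both processes are feasible, and they are at least as large on $A$ as on $A^c$.

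At $s=r$, the distances to the obstacle on $A^c$ are $\max(\Delta,0)$ for $Y$ and $\max(-\Delta,0)$ for $Y'$. We call \emph{tight} the solution at distance $0$, and \emph{loose} the other one.

\step{Phase 2} \emph{A push on $A^c\cap H$.}
On $[t_0+2r,t_0+3r]$ the event $H$ is known. Take $F=F'=-\frac{|\Delta|}{2r}\1_{A^c\cap H}$. The tight solution stays constant, its reflection cancelling the driver. The loose solution decreases by $|\Delta|/2$ in total on $A^c\cap H$. Its obstacle moves by at most $|\Delta|/8$, so it stays feasible without reflection. Whatever the sign of $\Delta$, this phase adds $\frac\Delta2\1_{A^c\cap H}$ to $Y'-Y$.

\step{Phase 3} \emph{The coin is tossed.}
On $[t_0+r,t_0+2r]$ set
\[Y_t=\E_t[Y_{t_0+2r}],\qquad Y'_t=\E_t[Y'_{t_0+2r}]+b\vartheta s/r.\]
Both are feasible, there is no reflection, $F=0$ and $F'=b\vartheta/r$. The tight solution has no martingale part, and $Z'-Z=\frac\Delta2\1_{A^c}\zeta$. By \eqref{coin}, $\E[Z'-Z]=|\Delta|/(4\sqrt{2\pi r})=\vartheta/r$. This proves \eqref{pair} and (iii).

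\step{Phase 4} \emph{Return to the obstacle.}
We now have feasible values $\langle y_0,p_0\rangle$ and $\langle y_0',p_0'\rangle$ with $p_0\le y_0$, $p'_0\le y_0'$ and
\[y_0'-y_0=\psi(c)-\psi(c-r)+b\vartheta=\psi(c)-\psi(c-r^+).\]
Let $y_s$ and $y'_s$ move affinely to $y_r=\psi(c-r^+)$ and $y'_r=\psi(c)$. They have the same velocity, bounded by $M=3+b$, and they stay in $I$. On $A^c$ take the driver $-M$, and set
\[p_s=\max\{p_0-Ms,\,G(y_s)\}=p_0-Ms+k_s,\qquad k_s=(G(y_s)+Ms-p_0)^+.\]
Define $p'_s$ in the same way. The function $k$ starts at $0$, is non-decreasing and $2M$-Lipschitz, and increases only when $p_s=G(y_s)$. Also $p_s\le y_s$, because $p_0-Ms\le y_s$ and $G(y)\le y$ on $I$. So $\langle y_s,p_s\rangle$ is feasible and satisfies the Skorohod condition, and the same holds for $\langle y'_s,p'_s\rangle$.

Finally, $p_0\le g(c-r)+r$ and $p_0'\le g(c)+r+b\vartheta$. With \eqref{gain}, this shows that $p_0-G(y_r)$ and $p'_0-G(y'_r)$ are at most $(1+b)r\le Mr$. Hence $p_r=G(y_r)$ and $p'_r=G(y'_r)$, which proves (i).

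\medskip
Property (ii) and the bound on $a$ follow from the formulas. In all four phases, the value $y'$ of $Y'$ on $A$ satisfies $y'\ge\psi(c)\ge m_*+r$ and $y'\ge\E[Y']\ge m_*$. So $y'-g(\E[Y'])\ge(1-\gamma)(y'-m_*)$, which gives (iv).
\end{proof}

\subsection{Two solutions with the same data}

\begin{proposition}\label{nonuniq}
Suppose that, at some point $c>m_*$,
\[|\Delta_rg(c)|\ge\sqrt r\,\rho(r)\quad\text{for all small }r>0,\]
where $\rho$ is positive and non-decreasing and $\int_0^1dr/\rho(r)<\infty$. Then, for all $T,b>0$, there are a bounded progressive process $a$ and a two-valued terminal condition for which \eqref{main}, with the driver \eqref{driver}, has two solutions with $Y,Y'$ bounded and $Y_0<Y'_0$.
\end{proposition}
\begin{proof}
By \eqref{rplus} and \eqref{gain}, the map $r\mapsto r^+$ is continuous, vanishes at $0$, and for small $r>0$ satisfies
\[r+c_1r\rho(r)\le r^+\le(1+b)r,\]
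with $c_1>0$. Take $r_0<c-m_*$ small. The intermediate value theorem gives $r_0>r_1>\dots>0$ with $(r_{k+1})^+=r_k$. Then
\[c_1\sum_{k\ge0}r_{k+1}\le\sum_{k\ge0}\frac{r_k-r_{k+1}}{\rho(r_{k+1})}\le\int_0^{r_0}\frac{dr}{\rho(r/(1+b))}.\]
For $r_0$ small enough, the times $t_k=T-4\sum_{j>k}r_j$ are therefore positive, and they increase to $T$.

Let $A=\{B_{t_0}>0\}$, and apply Lemma \ref{block} on each $[t_k,t_{k+1}]$ with $r=r_{k+1}$. By (i), the pieces fit together. By (ii) and (iii), $Y_t$ and $Y'_t$ both converge uniformly to $\xi_c$ as $t\to T$, the processes $K,K'$ are Lipschitz, and $Z,Z'\in\Hc^2$. We obtain two solutions on $[t_0,T]$ with terminal value $\xi_c$.

Their values at $t_0$ are $\xi_x$ with $x=c-r_0$ and $x=c$. On $[0,t_0]$ take $a=0$ and
\[Y_t=\E_t[\xi_x]+b(t_0-t)\,\frac{2(x-g(x))}{\sqrt{2\pi t_0}}.\]
This process is feasible, and by \eqref{coin} it solves the equation without reflection. Its value at $0$ is strictly increasing in $x$.
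\end{proof}

\begin{corollary}\label{insurance}
Let $h(y,m)=u-\phi(y)+\lambda(m-u)^+$, where $\lambda>0$, $\operatorname{Lip}(\phi)+\lambda<1$ and $\phi(u)>0$. Then the conclusion of Proposition \ref{nonuniq} holds.
\end{corollary}
\begin{proof}
The reduced obstacle solves $g(m)+\phi(g(m))=u+\lambda(m-u)^+$, and the slopes of $y\mapsto y+\phi(y)$ lie in $(0,2)$. Hence $g$ is constant on $(-\infty,u]$, and $\Delta_rg(u)\ge\lambda r/2$. Also $g(u)<u$ because $\phi(u)>0$, so $u>m_*$. Take $c=u$ and $\rho(r)=\lambda\sqrt r/2$.
\end{proof}

\begin{theorem}\label{osgood}
Let $\varpi$ be a modulus. Equation \eqref{main} has a unique solution for all $(f,h,\xi)$ satisfying {\rm(H1)}, {\rm(H2)} and $g\in C^{1,\varpi}_{\rm loc}(I)$ if and only if
\[\int_0^1\frac{dr}{\sqrt r\,\varpi(r)}=\infty.\]
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{suff}. If the integral converges, take
\[h(y,m)=g(m)=-1+\eps\int_0^{\max(m,0)}\varpi(s\wedge1)ds,\qquad0<\eps<1/\varpi(1).\]
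Since $\varpi(r)/r$ is non-increasing, $\varpi$ is subadditive, so $g\in C^{1,\varpi}_{\rm loc}(I)$. Here $m_*=-1$. As $\varpi(s)\ge\sqrt{s/r}\,\varpi(r)$ for $s\le r$, we have $\Delta_rg(0)\ge\frac23\eps r\varpi(r)$ for $r\le1$. Proposition \ref{nonuniq} applies at $c=0$.
\end{proof}

\subsection{The exact condition for well-posedness}
Theorem \ref{osgood} concerns classes of obstacles. Well-posedness can be characterized for each individual obstacle.

\begin{theorem}\label{iff}
Under {\rm(H2)}, the following are equivalent.
\begin{itemize}
\item[(i)] $g\in C^{1,1/2}_{\rm loc}(I)$.
\item[(ii)] The problem is well posed for $h$.
\item[(iii)] For each $R$ there is $C_R$ such that $\sup_t\|\d Y_t\|\le C_R\|\d\xi\|$ for any two solutions with the same driver and data of size at most $R$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{suff} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Suppose that (i) fails. By Theorem \ref{zygmund}, there are a compact interval $J\subset I$ and a sequence of pairs $(c,r)$ with $c\pm r\in J$ and $|\Delta_rg(c)|r^{-3/2}\to\infty$. Necessarily $r\to0$. All limits below are along this sequence.

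Let $N=\lfloor T/(8r)\rfloor$, $t_0=T-4rN$ and $A=\{B_{t_0}>0\}$. Apply Lemma \ref{block} with $b=0$, so that $r^+=r$, on $N$ consecutive intervals. We get two solutions on $[t_0,T]$ with a common driver $a$, and $(Y,Y')=(\xi_{c-r},\xi_c)$ at both $t_0$ and $T$. The function $\theta_t=\int_t^T\E[Z'_s-Z_s]ds$ is non-increasing, and $\theta_{t_0}/r=N\vartheta/r\to\infty$.

Let $\alpha=(1-\gamma)r/(2\theta_{t_0})$, which is eventually at most $\frac14$. Choose $A_+\subset A$ in $\Fc_{t_0}$ with probability $\alpha$, and put $\chi=\1_{A_+}-2\alpha\1_A$. Then $\E[\chi]=0$, $|\chi|\le1$ and $\|\chi\|^2=\alpha-2\alpha^2\ge\alpha/2$.

The process $Y''=Y'+\theta\chi$ has the same mean as $Y'$, and it equals $Y'$ on $A^c$. By Lemma \ref{block}(iv), it is feasible on $A$, where $K'$ is constant. So $(Y,Z,K)$ and $(Y'',Z',K')$ solve \eqref{main} on $[t_0,T]$ for the same driver
\[f(t,\nu)=\1_{\{t\ge t_0\}}\Big(a_t+\chi\Big(\int z\,\nu(dy,dz)-\E[Z_t]\Big)\Big).\]
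Extend both to $[0,t_0]$ by conditional expectation. The sizes of the data remain bounded, and the terminal values differ by at most $3r$. However,
\[\|Y''_{t_0}-Y_{t_0}\|\ge\theta_{t_0}\|\chi\|-3r\ge\tfrac12\sqrt{(1-\gamma)r\theta_{t_0}}-3r.\]
The right side divided by $r$ tends to infinity, so (iii) fails.
\end{proof}

\begin{remark}
(a) By Theorem \ref{osgood}, uniqueness can fail in $C^{1,\alpha}$ for every $\alpha<\frac12$. If $\varpi(r)=\sqrt r\,|\log r|^k$ near $0$, with $k\ge0$, uniqueness is guaranteed exactly when $k\le1$.

(b) By Proposition \ref{nonuniq}, any corner of $g$ inside $I$ destroys uniqueness for some data. If $\phi$ is smooth and the bonus in \eqref{bonus} is smoothed, well-posedness is restored for every Lipschitz driver and every horizon.
\end{remark}

\section{A more general case: $h$ depends on the whole law}

We now drop (H2) and impose regularity on the Lions derivative of the reduced obstacle.

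\step{\bf Assumption (H3)} There are a constant $C_g$ and a continuous adapted $\R^k$-valued process $X$ with $[X]_0<\infty$ such that the following holds for almost every $\omega$. For all $t$, the map $\eta\in L^2\mapsto g(t,\omega,\P_\eta)$ is Fr\'echet differentiable, with gradient $\partial_\mu g(t,\omega,\P_\eta,\eta)$, and
\begin{multline*}
|\partial_\mu g(t,\mu,y)-\partial_\mu g(s,\mu',y')|\\
\le C_g\big(|t-s|^{1/2}+|\bar\mu-\bar\mu'|^{1/2}+|X_t-X_s|+W_2(\mu,\mu')+|y-y'|\big).
\end{multline*}

\medskip
For example, let $h=H(t,X_t,y,\int\varphi\,d\mu)$ satisfy (H1), where $X$ is an It\^o process with coefficients in $\Hc^2$, and $H,\varphi$ have bounded Lipschitz first derivatives. Then (H3) holds by the implicit function theorem.

\begin{theorem}\label{general}
Under {\rm(H3)}, the problem is well posed for $h$.
\end{theorem}
\begin{proof}
We check \eqref{S}. Take two frozen solutions with data of size at most $R$, and let $Y^\lambda=Y'+\lambda\d Y$. Fix $\omega$, and define
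\[J_s=\int_0^1\partial_\mu g\big(s,\omega,\P_{Y^\lambda_s},Y^\lambda_s(\cdot)\big)d\lambda\in L^2(\Fc_s).\]
Then $\d L_s(\omega)=(J_s,\d Y_s)_{L^2}$. Also $\|J_s\|\le\gamma$, because $g$ is $\gamma$-Lipschitz. Since $J_u$ is $\Fc_u$-measurable, for $t\le u\le v$ we have
\begin{align*}
|\d L_v(\omega)-\d L_u(\omega)|&=\big|(J_u,\E_u[\d Y_v]-\d Y_u)_{L^2}+(J_v-J_u,\d Y_v)_{L^2}\big|\\
&\le\gamma\|\E_u[\d Y_v]-\d Y_u\|+\|J_v-J_u\|\,\frac{e(t)}{1-\gamma}.
\end{align*}
Let $t\le s_0\le\dots\le s_n\le T$ be real numbers. By the equation and \eqref{bound}, the sums $\sum_i|\E[Y^\lambda_{s_{i+1}}-Y^\lambda_{s_i}]|$ and $\sum_i\|Y^\lambda_{s_{i+1}}-Y^\lambda_{s_i}\|^2$ are bounded in terms of $R$. So (H3) gives, at the point $\omega$,
\[\Big(\sum_i|\d L_{s_{i+1}}-\d L_{s_i}|^2\Big)^{1/2}\le\gamma[\d Y]_t^\circ+C_R\,e(t)\Big(1+\sum_i|X_{s_{i+1}}-X_{s_i}|^2\Big)^{1/2}.\]
Given stopping times $\tau_i$, we apply this with $s_i=\tau_i(\omega)$ and take the $L^2$ norm in $\omega$. Since $[X]_0<\infty$, this proves \eqref{S}.
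\end{proof}

In (H3) the exponent is $\frac12$ in the mean, which has finite variation along a solution. It is $1$ in the variable $y$, which has a martingale part. The second exponent is sharp too.

\begin{theorem}\label{generalsharp}
Let $d=1$, $T>0$ and $\gamma\in(0,1)$. There is a compactly supported $\varphi\in\bigcap_{\alpha<1}C^{1,\alpha}(\R)$ with $|\varphi'|\le\gamma$ such that \eqref{main} has two solutions for $h=\int\varphi\,d\mu$, some bounded $\xi$, and a driver $a_t+\E[Z_t]$ with $a$ bounded.
\end{theorem}
\begin{proof}
We replace the drift of Phase 1 in Lemma \ref{block} by a random walk.

\step{Step 1} \emph{The obstacle.}
For $j\ge j_0$, with $j_0$ large, let
\begin{gather*}
x_j=1+1/j,\qquad r_j=2^{-j},\qquad\kappa_j=j^4r_j^2,\\
n_j=\lceil r_j\kappa_j^{-3/2}\rceil,\qquad M_j=2\lceil\sqrt{n_j}\,\rceil,\qquad\eps_j=r_j/(4n_j).
\end{gather*}
Then $n_j\kappa_j=O(j^{-2})$, $n_jr_j^2=O(j^{-6})$, $M_jr_j=O(j^{-3})$ and $\eps_j\asymp\kappa_j^{3/2}$. In particular, the intervals $I_j=\{|y-x_j|\le(M_j+1)r_j\}\subset(1,2)$ are disjoint. Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac14,\frac12]$, and set
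\[\varphi(y)=\sum_{j\ge j_0}\ \sum_{i\text{ odd},\,|i|<M_j}\kappa_j\,\chi\Big(\frac{y-x_j}{r_j}-i\Big).\]
The $j$-th term has $C^{1,\alpha}$ norm $O(j^4r_j^{1-\alpha})$. So $\varphi$ has the stated regularity, and $|\varphi'|\le\gamma$ for large $j_0$. If $w=x_j+ir_j$ with $i$ an integer, $|i|\le M_j$, and $\eta\in[r_j/4,r_j/2]$, then
\begin{equation}\label{parity}
\varphi(w)=0,\qquad\varphi(w+\eta)=\kappa_j\1_{\{i\text{ odd}\}}.
\end{equation}

We divide an interval $[t_0,T)$ into successive stages $j=j_0,j_0+1,\dots$. Stage $j$ consists of $n_j$ blocks of deterministic length $O(\kappa_j)$, followed by a transition of length $j^{-2}$. For large $j_0$ the total length is less than $T$, so $t_0>0$. Let $A=\{B_{t_0}>0\}$.

In stage $j$ we use a simple random walk $S$, started at $0$ and stopped at $\pm M_j$, whose steps are coin tosses. After $k$ blocks we will have
\begin{equation}\label{state}
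Y=(x_j+r_jS_{2k})\1_A,\qquad Y'=Y+(r_j/2-k\eps_j)\1_A.
\end{equation}
At these times both obstacles vanish, by \eqref{parity}. Throughout the stage, the values on $A^c$ lie in $[0,2\kappa_j]$, where $\varphi=0$. The values on $A$ lie in the convex hull of $I_j\cup I_{j+1}$. So both obstacles stay in $[0,\kappa_j/2]$, and the constraint is inactive on $A$.

\step{Step 2} \emph{One block.}
Let $0\le k<n_j$ and $\ell=\frac12\kappa_j\P(S_{2k+1}\text{ is odd})$. By Kolmogorov's inequality, the walk is stopped within $2n_j$ steps with probability at most $2n_j/M_j^2\le\frac12$. Hence $\ell\in[\kappa_j/4,\kappa_j/2]$.

We go backward from \eqref{state} for $k+1$ to \eqref{state} for $k$ in six phases. Phase (4) has length $\theta=8\pi(\eps_j/\ell)^2\asymp\kappa_j$, and the others have length $\kappa_j$. Let $H$ be the event that $B$ increases over phase (4).
\begin{enumerate}
\item On $A^c$, both processes rise from $0$ to $\kappa_j$, with driver $1$.
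\item The step $S_{2k+2}-S_{2k+1}$ is tossed, and both processes are continued by conditional expectation. They equal $\kappa_j$ on $A^c$, so the constraint holds. At the left end, the two obstacles are $0$ and $\ell$, by \eqref{parity}.
\item Both drivers equal $-\1_{A^c\cap H}$. On $A^c\cap H$, $Y$ falls to $0$, whereas $Y'$ is reflected at $\ell$.
\item Both processes are continued by conditional expectation, and $Y'$ has in addition the driver $\eps_j/\theta$. By \eqref{coin}, $\E[Z'-Z]=\ell/(2\sqrt{2\pi\theta})=\eps_j/\theta$. The gap on $A$ grows by $\eps_j$ and stays in $[r_j/4,r_j/2]$. So the obstacles remain $0$ and $\ell$, and the constraint holds. At the left end, the values on $A^c$ are $\kappa_j/2$ and $(\kappa_j+\ell)/2+\eps_j$.
\item The step $S_{2k+1}-S_{2k}$ is tossed, as in (2). The values on $A^c$ are at least $\kappa_j/2$, so the constraint holds. At the left end, both obstacles vanish.
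\item Both drivers equal $-2\cdot\1_{A^c}$. On $A^c$, both processes reach $0$ and are reflected there.
\end{enumerate}
In every phase \eqref{pair} holds with $b=1$. Moreover $|F|\le2$ and, by \eqref{coin}, $|\E[Z]|\le C(r_j+\kappa_j)/\sqrt{\kappa_j}$. So $a$ is bounded uniformly in $j$.

\step{Step 3} \emph{Conclusion.}
Divide each transition into three equal parts. In forward time, raise both processes linearly to $\kappa_j$ on $A^c$. Then translate both linearly on $A$ until $Y=x_{j+1}$, keeping the gap $r_j/4=r_{j+1}/2$. Finally, lower both to $0$ on $A^c$. The obstacles vanish in the first and last parts, so the constraint holds. The common driver is bounded uniformly in $j$, and we arrive at \eqref{state} for stage $j+1$ and $k=0$.

As $t\to T$, both processes converge uniformly to $\xi=\1_A$. The reflection terms are Lipschitz, and $\E\int(Z^2+Z'^2)dt\le C\sum_jn_j(r_j^2+\kappa_j^2)<\infty$. We thus have two distinct solutions on $[t_0,T]$. Theorem \ref{exist}(b) extends both to $[0,t_0]$, with $a=0$ there.
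\end{proof}

\begin{remark}
Our existence results leave out one case: a merely Lipschitz obstacle depending on the whole law, together with a driver that is Lipschitz for $W_2$ but for no $W_p$ with $p<2$. We also do not treat the particle approximation of \eqref{main}.
\end{remark}

\section{Appendix: classical results}

\begin{theorem}[{\cite{EK}}]
Let $\xi\in L^2$ and $L\in\Sc^2$ with $L_T\le\xi$. Let $f(t,y,z)$ be progressive and uniformly Lipschitz in $(y,z)$, with $f(\cdot,0,0)\in\Hc^2$. Then $\RB(\xi,f,L)$ has a unique solution in $\Sc^2\times\Hc^2\times\Sc^2_i$, and $Y$ is non-decreasing in $(\xi,f,L)$. With $F=f(\cdot,Y,Z)$, for $u\le v$,
\begin{equation}\label{A1}
Y_u=\esssup_{u\le\tau\le v}\E_u\Big[\int_u^\tau F_sds+L_\tau\1_{\{\tau<v\}}+Y_v\1_{\{\tau=v\}}\Big],
\end{equation}
and $\inf\{s\ge u:Y_s=L_s\}\wedge v$ is an optimal stopping time. Moreover, with a universal constant $C$, and for any two such equations,
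\begin{align}
|\d Y_t|&\le\E_t\Big[|\d\xi|+\int_t^T|\d F_s|ds+\sup_{s\ge t}|\d L_s|\Big],\label{A2}\\
\mathcal N_t(Y,Z,K)&\le C\Big(\|\xi\|+\int_t^T\|F_s\|ds+\Big\|\sup_{s\ge t}|L_s|\Big\|\Big),\label{A3}\\
\|\d Y_t\|^2+\int_t^T\|\d Z_s\|^2ds&\le\|\d\xi\|^2+2\E\int_t^T\d Y_s\d F_sds+2\E\int_t^T\d L_s\,d\d K_s.\label{A4}
\end{align}
\end{theorem}
Here \eqref{A2} follows from \eqref{A1}. Estimate \eqref{A3} is \cite[Proposition 3.5]{EK} applied to $Y+\int_t^\cdot F_sds$, whose driver is zero. Estimate \eqref{A4} is It\^o's formula combined with $(\d Y-\d L)d\d K\le0$.

\begin{theorem}[Young measures, see \cite{Va}]\label{young}
Let $S$ be a Polish space, and let $\mathcal M:S\to[0,\infty]$ have compact sublevel sets. Let $\nu^n:[0,T]\to S$ be measurable, with $\sup_n\int_0^T\mathcal M(\nu^n_t)dt<\infty$. Then there are a subsequence and a probability kernel $\pi$, with $\int_0^T\!\int\mathcal M\,d\pi_tdt<\infty$, such that
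\[\int_0^T\Gamma(t,\nu^n_t)dt\to\int_0^T\!\!\int\Gamma(t,\nu)\pi_t(d\nu)dt\]
whenever $\Gamma$ is measurable in $t$ and continuous in $\nu$, and $(\Gamma(\cdot,\nu^n))_n$ is uniformly integrable.
\end{theorem}

\begin{theorem}[Second differences, see {\cite[Chapters 2 and 6]{DL}}]\label{zygmund}
A continuous function $g$ on a compact interval $J$ belongs to $C^{1,1/2}(J)$ if and only if there is $C$ such that $|\Delta_rg(c)|\le Cr^{3/2}$ whenever $r>0$ and $c\pm r\in J$.
\end{theorem}

\end{document}
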